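\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\e}{\mathbf{e}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Distance-$2$ MDS codes in the Doob graphs\\ and multiaffine polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krotov and Bespalov proved that every maximum independent set (distance-$2$ MDS code) in the graph $D(m,n)$ is semilinear or reducible. We give a short self-contained proof of this theorem. It includes the case $m=0$, which is the Krotov--Potapov characterization of the latin hypercubes of order $4$. We write a latin hypercube as a polynomial map over $\Ft$ and show that its partial Jacobian determinants equal $1$ as polynomials. The theorem then follows by comparing degrees. The Shrikhande coordinates are handled by one linear reflection.
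\end{abstract}

\section{Introduction}

The subject of this paper is the structure of the maximum independent sets in the Doob graphs and in the quaternary Hamming graphs. In a Hamming graph, such a set can be viewed as a distance-$2$ MDS code, as a latin hypercube, or as a multiary quasigroup. Krotov and Potapov \cite{KP} showed that for order $4$ all these objects are semilinear or reducible. Krotov and Bespalov \cite{KB} extended the theorem to the Doob graphs $D(m,n)$.

The known proof consists of two separate arguments. The case $m=0$ is spread over the papers \cite{PK,Kdouble,Kred,KP}. It is an induction that starts from an exhaustive check of small arities and splits into four cases, according to the largest arity of an irreducible retract. The case $m>0$ is based on a decomposition theory of two-fold MDS codes, developed in \cite{Kdouble,KB}.

Our goal is one short proof for all $m$ and $n$. It uses no result of these papers and no computer search, only $2\times2$ matrices and unique factorization of polynomials. The new ingredient is Proposition~\ref{p:key}: the polynomial of a latin hypercube of order $4$ remains invertible in each argument when the variables range over an extension field of $\Ft$. This allows us to replace the analysis of retracts by a calculation at a single generic point.

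Several ideas come from earlier work. In the case where all proper retracts of arity at least $3$ are reducible, Krotov and Potapov \cite{KP} color the pairs of arguments by binary quasigroups and study the triangles of this coloring. Our coloring in Section~\ref{s:proof} is a polynomial version of theirs. Looking at the connected components of one color goes back to Gallai \cite{Gallai}. Krotov \cite{Kinj} mapped the MDS codes of $D(m,n)$ injectively to those of $D(0,2m+n)$, one coordinate at a time. He noted that a possible dependence on the order of the coordinates is an obstacle to using this map for a characterization. We use a linear map of the same kind, for which the order is irrelevant. It is built from a reflection like those in Godsil--McKay switching \cite{GM}; see \cite{Kubota} for switching between Hamming and Doob graphs. That all permutations of $\Ft^2$ are affine is classical, and this fact was recently applied to quasigroups of order $4$ in \cite{KK}.

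Section~\ref{s:pre} contains the definitions, and Section~\ref{s:sw} the passage to the Hamming graph. The theorem is stated in Section~\ref{s:res}. We prove the polynomial identity in Section~\ref{s:key} and deduce the theorem in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:pre}

Let $V=\Ft^2=\{00,01,10,11\}$, and let $K$ be the complete graph on $V$. The \emph{Shrikhande graph} $\Sh$ is the Cayley graph of $\mathbb Z_4^2$ with the connecting set $\{\pm01,\pm10,\pm11\}$. For $m+n\ge1$, let $D(m,n)$ be the Cartesian product $\Sh^m\times K^n$.

An independent set contains at most a quarter of the vertices of $K$ or $\Sh$ (see Lemma~\ref{l:sh}), and hence of $D(m,n)$. An independent set that attains this bound is an \emph{MDS code}. A \emph{section} of a code is obtained by fixing the values of some coordinates. By counting, the sections of an MDS code are MDS codes. A \emph{latin coloring} is a map from the vertices of $D(m,n)$ to $V$ that takes different values on adjacent vertices; equivalently, its four color classes are MDS codes. The MDS codes in $D(0,d+1)$ are the sets $\{x_0=f(x_1,\dots,x_d)\}$, where $f$ is a latin coloring of $D(0,d)$.

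An MDS code is \emph{reducible} if it has the form
$$\{(x',x'')\mid g'(x')=g''(x'')\}$$
for some partition of the coordinates into two groups and some latin colorings $g'$ of $D(m',n')$ and $g''$ of $D(m'',n'')$, where $2m'+n'>1$ and $2m''+n''>1$.

For vectors of length $2$ over a commutative ring of characteristic $2$, put $\br uv=u_1v_2+u_2v_1$. For a vertex $x$ of $\Sh$, put $\bar x=x\bmod 2\in V$. An MDS code is \emph{semilinear} if all its words $(x_1,\dots,x_m,y_1,\dots,y_n)$ satisfy an equation
\begin{equation}\label{eq:lin}
\sum_{i=1}^m\br{a_i}{\bar x_i}+\sum_{j=1}^n\br{a_{m+j}}{y_j}=\sigma,
\qquad a_1,\dots,a_{m+n}\in V\setminus\{00\},\quad\sigma\in\Ft .
\end{equation}
The solution sets of these $2\cdot3^{m+n}$ equations are the linear $2\times$MDS codes of \cite{KB}, so the definition agrees with the one given there.

We need a few facts on $2\times2$ matrices over a field $F$ of characteristic $2$. The form $\br\cdot\cdot$ is symmetric, vanishes exactly on linearly dependent pairs, and is preserved by matrices of determinant $1$. We have $\det(I+N)=1+\tr N+\det N$. The map $u\mapsto\br\alpha u\gamma$ has trace $\br\alpha\gamma$, and
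\begin{equation}\label{eq:det}
\det\bigl(u\mapsto\br\alpha u\gamma+\br{\alpha'}u\gamma'\bigr)=\br\alpha{\alpha'}\br\gamma{\gamma'}.
\end{equation}

\begin{lemma}\label{l:nil}
{\rm(a)} A linear map $F^2\to F^2$ with zero trace and determinant has the form $u\mapsto c\br bu b$, where $c\in F$ and $b\in F^2\setminus\{0\}$.

{\rm(b)} Let $N:F^2\times F^2\to F^2$ be bilinear. If all the maps $N(\cdot,v)$ and $N(u,\cdot)$ have zero trace and determinant, then $N(u,v)=c\br bu\br bv b$ for some $c\in F$ and $b\in F^2\setminus\{0\}$.
\end{lemma}
\begin{proof}
(a) The map is singular, so it equals $u\mapsto\br\alpha ub$ with $b\ne0$. Its trace $\br\alpha b$ is zero, so $\alpha\in Fb$.

(b) By (a), $N(u,v)=v_1c_1\br{b_1}ub_1+v_2c_2\br{b_2}ub_2$. Taking $v=(1,1)$ in \eqref{eq:det}, we get $c_1c_2\br{b_1}{b_2}^2=0$. Hence $N(u,v)=\br\beta v\br bub$ for some $\beta$ and $b\neq0$. The trace of $N(u,\cdot)$ is $\br bu\br\beta b$, so $\beta\in Fb$.
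\end{proof}

\section{From the Doob graph to the Hamming graph}\label{s:sw}

We label the vertices of both $\Sh$ and $K\times K$ by the pairs $(p,q)\in V\times V$. The vertex $p+2q$ of $\Sh$, where $p,q\in\{0,1\}^2$, gets the label $(p,q)$. The vertex $(u,v)$ of $K\times K$ gets the label $(u+v,u)$. The four vertices with the same $p$ form a \emph{cell}. In both graphs,
\begin{equation}\label{eq:adj}
(p,q)\sim(p',q')\iff p\ne p'\ \text{ and }\ \br{p+p'}{q+q'}=\varepsilon(p,p').
\end{equation}
Here $\varepsilon\equiv0$ for $K\times K$, while for $\Sh$ we have $\varepsilon(p,p')=1$ exactly if $\{p,p'\}=\{01,10\}$. Indeed, the adjacency in $K\times K$ means that $p\neq p'$ and $q+q'\in\{00,p+p'\}$. In $\mathbb Z_4^2$, we have $\{\pm s\}=\{s,s+2s\}$, and $p'-p$ belongs to the connecting set for five of the six pairs of cells. For the remaining pair, $10-01=11+2\cdot01$.

\begin{lemma}\label{l:sh}
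An independent set in $\Sh$ has at most four vertices. If it has four, then it is a cell or has the form
\begin{equation}\label{eq:sh}
\{(p,q)\mid\br aq=\delta\}\cup\{(p+a,q)\mid\br aq=\delta+1+\varepsilon(p,p+a)\}
\end{equation}
for some $p\in V$, $a\in V\setminus\{00\}$, and $\delta\in\Ft$.
\end{lemma}
\begin{proof}
Suppose that the set contains two vertices $(p,q)$ and $(p,q+a)$ of one cell. Every vertex outside the cells $p$ and $p+a$ is adjacent to one of them. So, by \eqref{eq:adj}, the set lies in one cell or in a set \eqref{eq:sh}.

It remains to exclude a set with one vertex $(p,q_p)$ in each of the four cells. Sum the equalities $\br{p+p'}{q_p+q_{p'}}=1+\varepsilon(p,p')$ over the six pairs $\{p,p'\}$. The left side is $0$, because $\sum_{p'\ne p}(p+p')=00$ for each $p$. The right side is $1$, a contradiction.
\end{proof}

Let $\eta(p,q)=(-1)^{\br{11}q}$ if $p=10$, and $\eta(p,q)=0$ otherwise. On the real functions on $V\times V$, with the standard inner product, consider the reflection
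$$\psi\varphi=\varphi-\tfrac12(\varphi,\eta)\,\eta .$$
It is an orthogonal involution that acts on each cell separately. Let $X$ be an MDS code in $\Sh$, with the characteristic function $\chi_X$. If $X$ is a set \eqref{eq:sh} with $\varepsilon(p,p+a)=1$, then $\psi$ replaces the half of the cell $10$ occupied by $X$ with the other half. In all other cases, $(\chi_X,\eta)=0$. Thus $\psi\chi_X$ is the characteristic function of a cell or of a set \eqref{eq:sh} with $\varepsilon$ replaced by $0$. In the coordinates of $K\times K$, such a set is
\begin{equation}\label{eq:perm}
\{(u,v)\mid v=u+\br aua+w\}\qquad\text{for some }a,w\in V.
\end{equation}
It is an MDS code, since $u\mapsto u+\br aua$ is its own inverse.

Now let $C$ be an MDS code in $D(m,n)$, and apply $\psi$ to $\chi_C$ in one Shrikhande coordinate. The sections in this coordinate over adjacent values of the other coordinates are disjoint. They remain disjoint because $\psi$ is orthogonal. So we obtain an MDS code in $D(m-1,n+2)$. The operators acting in different coordinates commute. Applying all $m$ of them, we get an MDS code $C^*$ in $D(0,2m+n)$. Two coordinates of $C^*$ that come from the same copy of $\Sh$ will be called \emph{twins}. If $m=0$, then $C^*=C$ and there are no twins.

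\begin{lemma}\label{l:transfer}
{\rm(a)} Every section of $C^*$ whose two free coordinates are twins has the form \eqref{eq:perm}.

{\rm(b)} If $C^*$ is semilinear, with an equation in which twins have equal coefficients, then $C$ is semilinear.

{\rm(c)} If $C^*$ is reducible, with a partition that separates no twins, then $C$ is reducible.
\end{lemma}
\begin{proof}
(a) Apply the operator of this pair last.

(b) Since $\br au+\br av=\br ap$, the equation for $C^*$ is an equation \eqref{eq:lin}. It depends only on the cell of each Shrikhande coordinate. Hence the space of functions supported on its solutions is invariant under $\psi$ in every such coordinate.

(c) We have $\chi_{C^*}=\sum_{t\in V}\chi_{X_t}\otimes\chi_{Y_t}$, where $X_t$ and $Y_t$ are the color classes of two latin colorings. Let $\Psi'$ and $\Psi''$ be the products of the operators $\psi$ in the two groups of coordinates. Then $(\Psi'\otimes I)\chi_{C^*}=(I\otimes\Psi'')\chi_C$ is the characteristic function of an MDS code, and its sections in the first group are the functions $\Psi'\chi_{X_t}$. So these four functions describe MDS codes in $D(m',n')$. They are pairwise orthogonal, and hence define a latin coloring. The same holds for the functions $\Psi''\chi_{Y_t}$, and $\chi_C=\sum_t\Psi'\chi_{X_t}\otimes\Psi''\chi_{Y_t}$.
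\end{proof}

\section{Main result}\label{s:res}

The next two sections are devoted to the proof of the following theorem.

\begin{theorem}[\cite{KP} for $m=0$, \cite{KB} for $m>0$]\label{th:main}
For all $m,n\ge0$ with $m+n\ge1$, an MDS code in $D(m,n)$ that is not reducible is semilinear.
\end{theorem}

An MDS code in $D(0,1)$ is a single vertex and is semilinear. So we assume $d=2m+n-1\ge1$ and write $C^*$ as $\{x_0=f(x_1,\dots,x_d)\}$.

\section{A key proposition}\label{s:key}

Let $f:V^d\to V$ be any latin coloring of $D(0,d)$. We regard each $x_i$ as a pair of indeterminates. Let $R$ be the ring of polynomials over $\Ft$ in these $2d$ indeterminates, and let $F$ be its field of fractions. The points of $V^d$ will be called \emph{binary}.

Each of the two components of $f$ is given by a unique polynomial of degree at most $1$ in every indeterminate. In particular, such a polynomial is zero if it vanishes at all binary points. The space $V$ has $4\cdot6=24$ affine permutations, so all its permutations are affine. Therefore, the coefficient of the product of the two indeterminates of $x_i$ vanishes at all binary points, and so is zero. In other words, $f$ is \emph{multiaffine}: its degree in each pair $x_i$ is at most $1$.

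Write $x+u\e_i$ for the result of adding $u$ to $x_i$. Define matrices $A_i$ and bilinear maps $M_{ij}$, $i\ne j$, with coefficients in $R$, by
$$f(x+u\e_i)=f(x)+A_iu,\qquad A_i(x+v\e_j)\,u=A_i(x)\,u+M_{ij}(u,v).$$
The coefficients are multiaffine, $A_i$ does not depend on $x_i$, and $M_{ij}(u,v)=M_{ji}(v,u)$ does not depend on $x_i$ or $x_j$. Since $f$ is latin, $\det A_i=1$ at all binary points. But $\det A_i$ can a priori have degree $2$ in an indeterminate, so this alone does not determine it as a polynomial.

\begin{proposition}\label{p:key}
For every $i$, the equality $\det A_i=1$ holds in $R$. For every $i\ne j$, there are $c\in F$ and $b\in F^2\setminus\{0\}$ such that
\begin{equation}\label{eq:key}
M_{ij}(u,v)=c\,\br b{A_iu}\br b{A_jv}\,b .
\end{equation}
\end{proposition}
\begin{proof}
The case $d=1$ is trivial, so let $d\ge2$. A \emph{plane} in $(F^2)^d$ is obtained by choosing two free pairs $x_i=u$, $x_j=v$ and fixing values in $F$ for all other indeterminates. On a plane, $M=M_{ij}$ is constant, and
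$$A_i=A+M(\cdot,v),\qquad A_j=B+M(u,\cdot)$$
with constant matrices $A$ and $B$. Call the plane \emph{good} if $\det A_i=\det A_j=1$ for all $u,v\in F^2$. The tuple of indeterminates is itself a point of $(F^2)^d$, so it is enough to prove the following two claims.

(i) \emph{At every point of a good plane, $M_{ij}$ has the form \eqref{eq:key}.}
Take this point as the origin of the plane, and put $N(u,v)=M(A^{-1}u,B^{-1}v)$. Then $\det(I+N(\cdot,v))=1$, that is, $\tr N(\cdot,v)+\det N(\cdot,v)=0$ for all $v\in F^2$. The first term is linear in $v$, the second is quadratic, and $F$ is infinite. So both terms vanish. The same is true for $N(u,\cdot)$, and Lemma~\ref{l:nil}(b) applies.

(ii) \emph{Every plane is good.}
We use induction on the number of fixed values that are not in $\Ft$.

First, $\det A_i=1$ whenever $v\in V$. If all fixed values are in $\Ft$, this holds because $f$ is latin. Otherwise, some fixed pair $x_l$ is not in $V$. Then the point lies in a plane with free $x_i$ and $x_l$, which is good by induction. Similarly, $\det A_j=1$ whenever $u\in V$.

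Consider the quadratic forms $Q(v)=\det M(\cdot,v)$ and $Q'(u)=\det M(u,\cdot)$. We have $\det A_i=1+L(v)+Q(v)$ with a linear form $L$, and $L=Q$ on $V$. Substituting $v=10$, $01$, $11$, we see that the coefficient of $v_1v_2$ in $Q$ is zero, and that $Q=0$ implies $L=0$. The same holds for $Q'$. It remains to show that $Q=Q'=0$.

Suppose that all fixed values are in $\Ft$. For nonzero $v\in V$ and every $u\in V$, we have
\begin{equation}\label{eq:miss}
Bv+M(u,v)=A_jv\ne0 .
\end{equation}
So the map $M(\cdot,v):V\to V$ does not take the value $Bv$ and is singular. Thus $Q$ vanishes on $V$, whence $Q=0$. By symmetry, $Q'=0$.

Now suppose that some fixed value $s$ is not in $\Ft$. Replacing $s$ by $0$ and by $1$, we get two good planes, with bilinear maps $M^0$ and $M^1$. Since $M_{ij}$ is multiaffine, $M=(1+s)M^0+sM^1$. By (i), we can write
$$M(u,v)=\br\alpha u\br\beta v\gamma+\br{\alpha'}u\br{\beta'}v\gamma' .$$
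By \eqref{eq:det},
$$Q(v)=\br\gamma{\gamma'}\br\alpha{\alpha'}\br\beta v\br{\beta'}v,\qquad
Q'(u)=\br\gamma{\gamma'}\br\beta{\beta'}\br\alpha u\br{\alpha'}u .$$
The coefficient of $v_1v_2$ in $Q$ is $\br\gamma{\gamma'}\br\alpha{\alpha'}\br\beta{\beta'}$. It is zero, so one of $Q$, $Q'$ is zero; by symmetry, assume $Q'=0$. Then $\det A_j=1$ for all $u\in F^2$, and \eqref{eq:miss} holds for all $u,v\in F^2$ with $v\neq0$. As before, $M(\cdot,v)$ is not onto, so $Q=0$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We keep the notation of Section~\ref{s:key}. A vector in $R^2$ is \emph{primitive} if its entries are coprime. The ring $R$ has unique factorization, and its only unit is $1$. So every nonzero vector in $F^2$ is proportional to exactly one primitive vector. In particular, $\br ab\ne0$ for different primitive $a$ and $b$. By Proposition~\ref{p:key}, the matrices $A_i$ are invertible over $R$, so they and their inverses preserve primitivity.

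Write \eqref{eq:key} with a primitive $b$, in the form
$$M_{ij}(u,v)=\theta_{ij}(A_iu,A_jv),\qquad\theta_{ij}(u,v)=\theta_{ji}(u,v)=c\br bu\br bvb .$$
If $\theta_{ij}\ne0$, we call $ij$ an \emph{edge of color $b$}. For an edge, we have
\begin{equation}\label{eq:factor}
M_{ij}(u,v)=c\br\alpha u\br\beta vb,\qquad\alpha=A_i^{-1}b,\quad\beta=A_j^{-1}b .
\end{equation}
The coefficients of $M_{ij}$ are the eight products $c\,\alpha_r\beta_sb_t$. Since $\alpha$, $\beta$, $b$ are primitive, $c\in R$. Define the degree of a vector in $x_k$ as the largest degree of its entries. Then the degree of $M_{ij}$ in $x_k$ is the sum of the degrees of $c$, $\alpha$, $\beta$, $b$. Therefore,
\begin{equation}\label{eq:star}
\text{each $x_k$ occurs in at most one of $c$, $\alpha$, $\beta$, $b$, and $x_i$, $x_j$ occur in none.}\tag{$*$}
\end{equation}

Let $w$ be a pair of new indeterminates, and put $\Delta_kg=g(x+w\e_k)+g(x)$. Then $\Delta_kg=0$ if and only if $g$ does not depend on $x_k$. If $k\ne i$ and $\alpha\in R^2$ does not depend on $x_k$, then
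\begin{equation}\label{eq:delta}
\Delta_k(A_i\alpha)=\theta_{ik}(A_i\alpha,A_kw).
\end{equation}
For primitive $\alpha$, this is nonzero exactly if $ik$ is an edge whose color differs from $A_i\alpha$.

\begin{lemma}\label{l:common}
Let $i$, $j$, $k$ be distinct, and let $b=A_i\alpha=A_j\beta$ be primitive, where $\alpha,\beta\in R^2$ do not depend on $x_k$. If $ik$ is an edge of a color $a\ne b$, then $\theta_{jk}=\theta_{ik}$.
\end{lemma}
\begin{proof}
Computing $\Delta_kb$ in two ways by \eqref{eq:delta}, we get $\theta_{jk}(b,\cdot)=\theta_{ik}(b,\cdot)=c\br ab\br a\cdot a\ne0$. The image of this map shows that $jk$ is an edge of color $a$. Since $\br ab\neq0$, the scalar factors of $\theta_{jk}$ and $\theta_{ik}$ also coincide.
\end{proof}

\begin{lemma}\label{l:triangle}
Let $ij$ and $ik$ be edges of different colors $b$ and $a$, respectively. Then either $b$ depends on $x_k$ and $\theta_{jk}=\theta_{ik}$, or $a$ depends on $x_j$ and $\theta_{jk}=\theta_{ij}$.
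\end{lemma}
\begin{proof}
Write $M_{ij}$ as in \eqref{eq:factor}. If $b$ depends on $x_k$, then $\alpha$ and $\beta$ do not, by \eqref{eq:star}, and Lemma~\ref{l:common} gives $\theta_{jk}=\theta_{ik}$. The case where $a$ depends on $x_j$ is symmetric.

Suppose that neither case occurs. Then $\Delta_k(A_i\alpha)=\Delta_kb=0$, and \eqref{eq:delta} shows that $\alpha$ must depend on $x_k$. By \eqref{eq:star}, $c$ and $\beta$ do not. With $u$, $v$, $w$ indeterminate, the third difference of $f$ along $u\e_i$, $v\e_j$, $w\e_k$ is therefore
$$\Delta_kM_{ij}(u,v)=c\br{\Delta_k\alpha}u\br\beta v\,b,$$
a nonzero multiple of $b$. Exchanging the roles of $j$ and $k$, we find that the same third difference is a multiple of $a$. This contradicts $\br ab\ne0$.
\end{proof}

\begin{lemma}\label{l:module}
Let $S\subset\{1,\dots,d\}$ and $2\le|S|<d$. If $\theta_{ik}=\theta_{jk}$ for all $i,j\in S$ and $k\in\{1,\dots,d\}\setminus S$, then the code $\{x_0=f(x)\}$ is reducible, with $S$ as one of the two groups of coordinates.
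\end{lemma}
\begin{proof}
Write $x=(x_S,z)$. Fix $k\notin S$ and $w\in V$. Let $P=A_kw$, and let $\theta$ be the common value of $\theta_{ik}$, $i\in S$. By \eqref{eq:star}, $\theta$ does not depend on $x_S$. Note that $\theta(\cdot,\theta(\cdot,\cdot))=0$, because $\br bb=0$.

Adding $u$ to $x_i$, $i\in S$, increases $f$ by $A_iu$ and $P$ by $\theta(A_iu,P)$. Hence it does not change $T=P+\theta(f,P)$. So $T$ does not depend on $x_S$. Moreover, $P=T+\theta(f,T)$, and thus
$$f(x+w\e_k)=f(x)+T+\theta(f(x),T).$$
Consequently, if binary $z$ and $z'$ differ in one coordinate, then $f(\cdot,z')$ is a function of $f(\cdot,z)$. Changing the coordinates one by one, we get $f(x_S,z)=h(g'(x_S),z)$ for some $h$, where $g'=f(\cdot,0)$ is a latin coloring.

Each $h(\cdot,z)$ is onto, so it has an inverse $g''(\cdot,z)$. The code is given by $g'(x_S)=g''(x_0,z)$. Finally, $g''$ is latin, since equal values of $g''$ on adjacent vertices would give adjacent codewords.
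\end{proof}

\begin{lemma}\label{l:period}
For every pair of twins, there is a nonzero $a\in V$, called its \emph{period}, such that adding $a$ to both coordinates preserves $C^*$.
\end{lemma}
\begin{proof}
Number the coordinates so that the twins are $0$ and $1$, and write $C^*$ as $\{x_0=f(x)\}$. By Lemma~\ref{l:transfer}(a), $\tr A_1=0$ at all binary points. The trace is multiaffine, so it is zero in $R$. By Proposition~\ref{p:key}, $A_1+I$ then has zero trace and determinant. By Lemma~\ref{l:nil}(a), it has the form $u\mapsto c\br aua$, where $a$ is primitive and hence $c\in R$.

If $c\ne0$, then $a$ is constant, because the entries $c\,a_ra_s$ have degree at most $1$ in each $x_k$. If $c=0$, take any nonzero $a\in V$. In both cases $A_1a=a$, that is, $f(x+a\e_1)=f(x)+a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $C$ be an MDS code in $D(m,n)$ that is not reducible, and let $C^*=\{x_0=f(x)\}$. If $m>0$, number the coordinates so that $0$ and $1$ are twins. Fix a period for every pair of twins.

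For twins $i,j\in\{1,\dots,d\}$ with period $\alpha$, we have $f(x+\alpha\e_i)=f(x+\alpha\e_j)$ at the binary points. Hence $A_i\alpha=A_j\alpha$ in $R^2$. We call this primitive vector the color of the pair. By a \emph{link} we mean an edge or a pair of twins in $\{1,\dots,d\}$; two indices may be joined by a link of each kind.

Let $b$ be the color of some link. Consider the graph on $\{1,\dots,d\}$ formed by the links of color $b$, and let $S$ be any of its components with $|S|\ge2$.

(i) \emph{We have $\theta_{ik}=\theta_{jk}$ for all $i,j\in S$ and $k\in\{1,\dots,d\}\setminus S$.}
We may assume that $ij$ is a link of color $b$. If neither $ik$ nor $jk$ is an edge, both sides are zero. Otherwise, let $ik$ be an edge; its color is not $b$, since $k\notin S$. If the link $ij$ is a pair of twins, apply Lemma~\ref{l:common}. If it is an edge, apply Lemma~\ref{l:triangle}, whose second alternative would imply $k\in S$.

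(ii) \emph{The set $S$ separates no twins in $\{1,\dots,d\}$.}
Suppose that $i\in S$ and $j\notin S$ are such twins. The color of this pair is not $b$, so $i$ lies on an edge $ik$ of color $b$, with $k\in S$. By Lemma~\ref{l:common}, $jk$ is an edge of color $b$, a contradiction.

(iii) \emph{All links have the same color $a\in V\setminus\{00\}$.}
First let $m=0$. By (i) and Lemma~\ref{l:module}, $S=\{1,\dots,d\}$. So every index lies on an edge of color $b$, and $b$ is constant by \eqref{eq:star}. This holds for every color that occurs. If there were two colors, some index would lie on edges of two different constant colors, contrary to Lemma~\ref{l:triangle}. If there are no edges, choose any nonzero $a\in V$.

Now let $m>0$, and let $a$ be the period of the twins $0$, $1$. Then $A_1a=a$, and by \eqref{eq:delta} all edges at $1$ have color $a$. If $b\ne a$, then $1\notin S$, so by (ii) the set $S$ separates no twins at all. By (i) and Lemmas~\ref{l:module} and~\ref{l:transfer}(c), $C$ is then reducible. Hence $b=a$, and (iii) is proved.

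By (iii), $\br a{M_{ij}(u,v)}=0$ for all $i\ne j$. So $\br a{A_iu}=\br{A_i^{-1}a}u$ does not depend on $x$, and $a_i=A_i^{-1}a$ is a nonzero vector of $V$. It follows that $\br af=\sum_{i=1}^d\br{a_i}{x_i}+\sigma$ for some $\sigma\in\Ft$. With $a_0=a$, all words of $C^*$ satisfy
$$\sum_{i=0}^d\br{a_i}{x_i}=\sigma .$$
If $i,j\ge1$ are twins, then their pair has color $a$, so both $a_i$ and $a_j$ equal its period. If $m>0$, then also $a_1=a=a_0$. By Lemma~\ref{l:transfer}(b), $C$ is semilinear.
\end{proof}

\section{Conclusion}

We have derived the characterization of the distance-$2$ MDS codes in $D(m,n)$, including the Hamming case, from the identity $\det A_i=1$. The proof also shows where the two classes come from. A color component that misses some argument gives a reduction, and a single constant color gives a linear equation.

Both the affinity of all permutations and the characteristic $2$ are essential in our argument, so it does not extend to latin hypercubes of larger orders. It also says nothing about the $2\times$MDS codes that are not unions of two MDS codes, whose characterization was posed as a problem in \cite{KB}.

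\end{document}
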